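# Supersymmetric Neutrino Masses Without Baryon Erasure

Claude

*Autonomous unpublished manuscript*

## Abstract

Neutrino masses from $R$-parity violation at the TeV scale are usually expected to erase a primordial baryon asymmetry. I show that the minimal supersymmetric standard model with a GeV-scale bino can generate any Majorana mass matrix allowed by oscillation data, with a washout exponent proportional to the bino mass. For 5 TeV sfermions and a normal (inverted) hierarchy, the baryon asymmetry at leading order is at least 75% (9%) of what it would be if electron number were exactly conserved.

## 1. Introduction

Oscillation experiments have measured two neutrino mass splittings and three mixing angles [1], but the mass ordering and the origin of the masses are still unknown. The minimal supersymmetric standard model (MSSM) can supply these masses without new fields if it violates lepton number $L$, and with it $R$-parity [2,3].

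Ma [4] argued that this option is incompatible with leptogenesis. Neutrino masses require couplings of at least $10^{-4}$, whereas couplings above $10^{-7}$ combine with sphalerons to erase any earlier asymmetry. He proposed instead an $R$-parity conserving model with a fourth lepton family, extra Higgs doublets, and charged singlets at $10^{13}$ GeV. Its neutrino mass matrix has rank two.

It is known that protecting one lepton flavor is enough to save the asymmetry [5], provided the sleptons do not mix [6]. The difficulty is that the observed mass matrix violates all three flavors. The closest earlier work is by Akeroyd, Chun, Díaz, and Jung [7], who protected electron number in a bilinear model with a normal hierarchy. They met the out-of-equilibrium conditions in two ways. One needs a sneutrino within about 10% of the light Higgs mass. The other generates the solar mass at tree level and the atmospheric mass by a loop, with electron-number violation of the same order as its upper bound. Other approaches create the asymmetry at low temperature from additional interactions or fields [8], or obtain the neutrino masses from a separate operator [9].

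I keep the protected flavor and the tree-level electron entries of Ref. [7], and I make the bino much lighter than the sphaleron freeze-out temperature. Such a bino is experimentally allowed and behaves like a heavy neutral lepton [10]. That GeV-scale singlets can have their Yukawa interactions out of equilibrium until sphalerons freeze out is familiar from Ref. [11].

The new result is that these ingredients remove the conflict for a general mass matrix, including the inverted ordering. I construct the couplings explicitly and derive a lower bound on the surviving asymmetry, Eq. (20). The calculation includes a thermal slepton–Higgs level crossing, absent from Refs. [6,7], which gives the largest single term in the washout bound.

## 2. MSSM with $R$-Parity Violation

I assume baryon number $B$ is conserved and work in the basis where the superpotential has no $L_iH_2$ term. The charged-lepton and down-quark mass matrices are diagonal, and all sfermions have a common soft mass $\tilde m$. Let $\Phi$ be the light Higgs doublet, written with hypercharge $-1/2$ and with $\langle\Phi^0\rangle=v=174$ GeV. The $L$-violating terms I need are

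$$
W\supset\lambda'_{ijk}L_iQ_jd^c_k,\qquad V_{\rm soft}\supset-\tilde m^2\left(\theta_i\,\Phi^\dagger\tilde L_i+{\rm h.c.}\right).\tag{1}
$$

The second is a combination of the standard soft terms $H_2\tilde L_i$ and $H_1^\dagger\tilde L_i$. It gives $\langle\tilde\nu_i\rangle=\theta_i^*v$. Integrating out the neutralinos then gives the known tree-level mass [3]

$$
m^{\rm tree}_{ij}=-m_\theta\,\theta_i\theta_j,\qquad
\frac1{m_\theta}=\frac{2}{v^2}\left(\frac{g'^2}{M_1}+\frac{g^2}{M_2}\right)^{-1}-\frac{\sin2\beta}{\mu}.\tag{2}
$$

If the bino is much lighter than the other neutralinos and has physical mass $m_\chi$, this reduces to

$$
|m_\theta|=\frac{g'^2v^2}{2m_\chi}.\tag{3}
$$

The quark–squark loop, with a common left–right mixing parameter $X=A-\mu\tan\beta$, gives [3]

$$
m^{\rm loop}_{ij}=\frac{3X}{8\pi^2\tilde m^2}\sum_{k,l}\lambda'_{ikl}\lambda'_{jlk}\,m_{d_k}m_{d_l}.\tag{4}
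$$

## 3. $L$ Violation and the Baryon Asymmetry

Consider temperatures between $10\tilde m$ and the sphaleron freeze-out at $T_s\simeq130$ GeV [12]. For $\tilde m$ of a few TeV, the $R$-parity conserving interactions are in equilibrium. They conserve hypercharge and the three charges $\Delta_i=B/3-L_i$.

A state $a$ with hypercharge $y_a$ has chemical potential $\mu_a=\sum_i\Delta_i(a)\mu_i+y_a\mu_Y$. Its number asymmetry is $k_a\mu_aT^2/6$, where $k_a=1$ for a massless Weyl fermion and $k_a=2$ for a massless complex scalar. After imposing hypercharge neutrality, the densities of the $\Delta_i$ are $(T^2/6)\chi_{ij}\mu_j$, with

$$
\sum_{i,j}\chi_{ij}\mu_i\mu_j=\min_{\mu_Y}\sum_ak_a\mu_a^2.\tag{5}
$$

For the standard model, the sum on the right is $3\sum_i\mu_i^2+\frac49\sigma^2+\frac{16}3\sigma\mu_Y+11\mu_Y^2$, where $\sigma=\sum_i\mu_i$. Hence

$$
\chi^0_{ij}=3\delta_{ij}-\frac{20}{99},\qquad \chi^0_{ee}=\frac{277}{99},\qquad [(\chi^0)^{-1}]_{ee}=\frac{257}{711}.\tag{6}
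$$

Equation (5) increases with every $k_a$ and is homogeneous of degree one in them. Superpartners therefore give $\chi\ge\chi^0$, and $\chi\ge2\chi^0$ once they have doubled the weight of every multiplet.

Let $Y_i$ be the density of $\Delta_i$ divided by the entropy density. Suppose a slow reaction $r$ changes the charges by the vector $q_r$ and has equilibrium rate $\gamma_r$ per unit volume. Including its inverse and its CP conjugate, the linearized Boltzmann equation is

$$
\dot Y=-G\chi^{-1}Y,\qquad G=\frac{12}{T^3}\sum_r\gamma_r\,q_rq_r^T\ \ge0.\tag{7}
$$

The final baryon asymmetry is $Y_B=\frac{28}{79}\sum_iY_i(T_s)$ [13].

If $L_\mu$ and $L_\tau$ are violated rapidly, then $\mu_\mu=\mu_\tau=0$ and Eq. (7) becomes $\dot Y_e=-G_{ee}Y_e/\chi_{ee}$. Thus $Y_e$ is reduced by $e^{-w}$, where

$$
w=\int\frac{G_{ee}}{\chi_{ee}}\,dt,\qquad dt=-\frac{M_*\,dT}{T^3}.\tag{8}
$$

Here the Hubble rate is $H=T^2/M_*$. I use the standard-model value $M_*=7.1\times10^{17}$ GeV. Additional light species would lower both $M_*$ and $w$.

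For a decaying particle of mass $M$, write the width summed over initial states as $SM/16\pi$. With Boltzmann statistics, and using $\int_0^\infty z^3K_1(z)\,dz=3\pi/2$,

$$
\gamma=\frac{SM^3T}{32\pi^3}K_1(M/T),\qquad \int\frac{12\gamma}{T^3}\,dt=\frac{9M_*}{16\pi^2}\,\frac SM.\tag{9}
$$

A trilinear coupling has $S=18|\lambda'|^2$. If it violates $L_e$ and is of order $10^{-4}$, then $w\gtrsim10^5$. This is the obstruction of Ref. [4].

A tree-level mass does better. Suppose a bino with $M_1\gg T_s$ dominates Eq. (2) and generates $m_{ee}$. Its decay to $\ell_e\Phi^\dagger$ has $S=g'^2|\theta_e|^2$, so that $S/M_1=2|m_{ee}|/v^2$. This process alone gives

$$
w\simeq\frac{99}{277}\,\frac{9M_*|m_{ee}|}{8\pi^2v^2}\simeq\frac{|m_{ee}|}{1\ {\rm meV}},\tag{10}
$$

as in seesaw leptogenesis [14]. The result is marginal for a normal hierarchy and gives a suppression by $e^{-17}$ or more for an inverted one.

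The bino mass has cancelled from Eq. (10), so lowering it seems useless. However, the integral in Eq. (9) is dominated by $T\sim M/3$, and lepton violation below $T_s$ cannot affect $B$. For $m_\chi\ll T_s$ the cancellation fails. The required $|\theta_e|^2$ keeps falling in proportion to $m_\chi$, while the washout per unit $|\theta_e|^2$ stops growing.

## 4. Light Bino, Radiative Neutrino Masses, and Leptogenesis

Take all three $\theta_i$, together with the trilinear terms

$$
W\supset\sum_{i=\mu,\tau}L_i\left(f_i\,Q_2d_3^c+f'_i\,Q_3d_2^c\right).\tag{11}
$$

With $f_e=f'_e=0$, Eqs. (2) and (4) give

$$
m_{ij}=-m_\theta\theta_i\theta_j+m_\lambda\left(f_if'_j+f'_if_j\right),\qquad m_\lambda=\frac{3m_sm_bX}{8\pi^2\tilde m^2}.\tag{12}
$$

Electron number is broken only by the dimension-two term containing $\theta_e$. This pattern is radiatively stable, since every $L_e$-violating amplitude, including selectron flavor mixing, must contain $\theta_e$. Its size is fixed by

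$$
|\theta_e|^2=\frac{2|m_{ee}|\,m_\chi}{g'^2v^2}.\tag{13}
$$

For numerical statements I take $m_\chi\lesssim10$ GeV and

$$
\tilde m=5\ {\rm TeV},\quad M_2=|\mu|=3\ {\rm TeV},\quad m_A=10\ {\rm TeV},\quad\tan\beta=10,\tag{14}
$$

with $g^2=0.42$, $g'^2=0.13$, and top Yukawa coupling $y_t^2=0.65$. For $m_sm_b=0.1$ GeV$^2$ and $|X|=30$ TeV, one finds $|m_\lambda|=4.6$ keV. The $f_i$ and $f'_i$ are then typically $10^{-3}$.

A trilinear coupling above $3\times10^{-4}$ has, by Eq. (9), a relaxation rate exceeding $200H$ throughout $\tilde m/15<T<10\tilde m$. If a special mass matrix leaves $L_\mu$ or $L_\tau$ without such a coupling, add a $\lambda'_{i12}$ of this size, which does not contribute to Eq. (4). So $\mu_\mu=\mu_\tau=0$ holds down to $T_f=\tilde m/15$.

Coherences between flavors are damped by the much faster charged-lepton Yukawa interactions. The bino is held in equilibrium at zero chemical potential by higgsino exchange, whose rate is of order $g'^4\sin^22\beta\,T^3/|\mu|^2\gg H$.

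To find $G_{ee}$, diagonalize the scalar mass matrix by $\tilde L_e\to\tilde L_e+\theta_e^*\Phi$ and $\Phi\to\Phi-\theta_e\tilde L_e$. The gauge-boson vertices are unchanged, and the heavy Higgs doublet does not take part. Apart from small Yukawa couplings, the $L_e$-violating cubic vertices are of two kinds. The first couples $\Phi$ to $\ell_e$ and a gaugino. The second couples $\tilde L_e$ to a top quark and its doublet, to a higgsino and a gaugino, or to two sfermions. The three-sfermion channels are kinematically closed. There are then three contributions.

**Heavy decays.** The three winos have $S=3g^2|\theta_e|^2$ in total. The slepton doublet has

$$
S\le\left(6y_t^2+3g^2+g'^2\right)|\theta_e|^2,\tag{15}
$$

where I have replaced all phase-space factors by one. Both are integrated with Eq. (9).

**The light bino.** It couples to $\ell_e\Phi^\dagger$ like a right-handed neutrino with Yukawa coupling $|h|^2=g'^2|\theta_e|^2/2$. Besak and Bödeker [15] computed the complete leading-order production rate of such a particle when it is ultrarelativistic. Per unit volume, their $2\to2$ rate is

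$$
\frac{|h|^2T^4}{1536\pi}\left\{2.52\,y_t^2+(3g^2+g'^2)\left[3.17-\ln(3g^2+g'^2)\right]\right\},
$$

and their resummed $1\leftrightarrow2$ rate is $9.5\times10^{-4}|h|^2T^4$ at 100 GeV, decreasing slowly with $T$. The sum is about $2.2\times10^{-3}|h|^2T^4$.

That sum includes CP conjugates and omits Pauli blocking of the produced particle. Hence $\gamma\le\kappa|h|^2T^4$ with $\kappa=1.1\times10^{-3}$, and

$$
\int G_{ee}\,dt\le\frac{6\kappa g'^2|\theta_e|^2M_*}{T_s}.\tag{16}
$$

The last 19% of this integral comes from below the electroweak crossover at 160 GeV, where the rate is modified [16]. I use $\kappa=2\times10^{-3}$, which allows for a fivefold increase in that interval.

**The level crossing.** The thermal mass squared of $\Phi$ exceeds that of $\tilde L_e$ by $cT^2$. At high temperature $c=3y_t^2/4$ [17]. The two doublets are therefore degenerate at $T_r=\tilde m/\sqrt c=1.43\,\tilde m$, where the rotation above is singular and they convert into each other resonantly.

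For a quantum of energy $E$, the matrix element is $\theta_e\tilde m^2/2E$. The golden rule gives the conversion rate $\pi|\theta_e|^2\tilde m^4\,\delta(\tilde m^2-cT^2)/E$. Collisional broadening spreads this delta function without changing its area. Summing over both components of the doublet with the Bose weight $n(1+n)$ gives

$$
\gamma=\frac{|\theta_e|^2\tilde m^4T^2J}{\pi}\,\delta(\tilde m^2-cT^2),\qquad J=z\sum_{n\ge1}K_1(nz).
$$

Here $zT_r$ is the common mass at the crossing, with $z^2=c+(3g^2+g'^2)/8$. This gives $z=0.81$ and $J<1$. The time integral is

$$
\int G_{ee}\,dt=\frac{6Jc^{3/2}}{\pi}\,\frac{|\theta_e|^2M_*}{\tilde m}.\tag{17}
$$

Partial decoupling of the stops lowers $c$ and reduces this term. Far above $T_r$, the rate from a dimension-two operator falls as $|\theta_e|^2\tilde m^4/T^3$ and is negligible.

At $T_r$ each sfermion has $k_a\ge(6/\pi^2)x^2K_2(x)>1$, where $x=\tilde m/T_r=0.70$. The higgsinos and the heavy doublet likewise more than double the Higgs weight. So $\chi_{ee}\ge2\chi^0_{ee}$ at the crossing.

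Using this for Eq. (17), and $\chi_{ee}\ge\chi^0_{ee}$ for the other terms, I obtain

$$
w\le\bar w=\frac{99}{277}\,\frac{9M_*|\theta_e|^2}{16\pi^2}\left[\frac{32\pi^2\kappa g'^2}{3T_s}+\frac{3g^2}{M_2}+\frac{6y_t^2+3g^2+g'^2+\frac{16\pi}3c^{3/2}}{\tilde m}\right].\tag{18}
$$

For the spectrum (14), the bracket is $(0.21+0.42+2.20)$ TeV$^{-1}=2.83$ TeV$^{-1}$.

It remains to follow the asymmetry below $T_f$, where the $\mu$ and $\tau$ reactions need no longer be fast. Split $w=w_1+w_2$ at $T_f$, and let $Y_0$ be the primordial value of $Y_e$. At $T_f$ the superpartner weights are negligible, so

$$
Y_i(T_f)=\frac{\chi^0_{ie}}{\chi^0_{ee}}\,Y_1,\qquad Y_1=e^{-w_1}Y_0,\qquad\sum_iY_i(T_f)=\frac{237}{277}\,Y_1.
$$

Put $\delta=Y-Y(T_f)$, and let $\hat e$ be the unit vector in the electron direction. The matrix $G$ has no entries connecting $e$ with $\mu$ or $\tau$. Equation (7) therefore becomes

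$$
\dot\delta=-G(\chi^0)^{-1}\delta-\frac{G_{ee}}{\chi^0_{ee}}\,Y_1\,\hat e.
$$

Since $G\ge0$, the first term cannot increase the norm $\|\delta\|^2=\delta^T(\chi^0)^{-1}\delta$. It follows that $\|\delta\|\le\sqrt{257/711}\;w_2|Y_1|$. The Cauchy–Schwarz inequality, with $\sum_{ij}\chi^0_{ij}=711/99$, then gives

$$
\Big|\sum_i\delta_i\Big|\le\sqrt{\frac{257}{99}}\;w_2|Y_1|\le1.9\,w_2\,\frac{237}{277}|Y_1|.\tag{19}
$$

This holds whatever the $\mu$ and $\tau$ rates are below $T_f$.

That interval contains a fraction $1-T_s/T_f=0.61$ of the bino term in Eq. (18), 1.1% of the wino term, and a negligible part of the slepton term. Hence $1.9\,w_2\le0.09\,\bar w$. Combining this with Eqs. (13) and (18) gives the main result:

$$
\boxed{\;Y_B=\frac{84}{277}\,\eta\,Y_0,\qquad\eta\ge(1-0.09\,\bar w)\,e^{-\bar w},\qquad\bar w=0.021\,\frac{|m_{ee}|}{\rm meV}\,\frac{m_\chi}{\rm GeV}\;}\tag{20}
$$

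for $\bar w<11$. Exact conservation of $L_e$ corresponds to $\eta=1$.

These inequalities hold at leading order in momentum-averaged kinetic theory. I have not computed the radiative and quantum-statistical corrections to the heavy decays, which I expect to be tens of percent. They would change the coefficient 0.021. They would not change the proportionality to $|m_{ee}|m_\chi$, which follows from Eq. (13) and from $G_{ee}\propto|\theta_e|^2$.

Any source of $\Delta_e$ operating above $10\tilde m$ can provide $Y_0$. The observed $Y_B=8.7\times10^{-11}$ requires $Y_0=2.9\times10^{-10}/\eta$. One candidate is the Affleck–Dine mechanism along $L_eH_2$, as suggested in Ref. [7].

Thermal leptogenesis is another. Couple two hierarchical heavy singlets to $L_eH_2$ alone, so that they induce no slepton mixing, and let each contribute 1 meV to $m_{ee}$. The standard formulas [14] give a CP asymmetry of up to $\epsilon=3M_N(1\ {\rm meV})/8\pi v^2$, where $M_N$ is the lighter mass. An efficiency near 0.1 then gives $Y_0\sim4\times10^{-4}\epsilon$. As an order-of-magnitude estimate, $M_N\sim2\times10^{11}\ {\rm GeV}/\eta$ suffices. The small singlet contribution is subtracted from the matrix to be reproduced below.

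## 5. Neutrino Oscillations

I now show that Eq. (12) reproduces every complex symmetric $3\times3$ matrix $m$ with $m_{ee}\ne0$. Choose

$$
\theta_i=\frac{m_{ei}}{\sqrt{-m_\theta m_{ee}}}.\tag{21}
$$

The tree-level term is then $m_{ei}m_{ej}/m_{ee}$, which matches the entire electron row and column. The remainder

$$
m'_{ij}=m_{ij}-\frac{m_{ei}m_{ej}}{m_{ee}}
$$

lies in the $\mu$–$\tau$ block. Every binary quadratic form factorizes over the complex numbers, so there are $f$ and $f'$ with

$$
m'_{\mu\mu}x^2+2m'_{\mu\tau}xy+m'_{\tau\tau}y^2=2m_\lambda\,(f_\mu x+f_\tau y)(f'_\mu x+f'_\tau y).\tag{22}
$$

Comparing coefficients gives $m'_{ij}=m_\lambda(f_if'_j+f'_if_j)$, as required. This is the flavor structure used in Ref. [4], here produced by MSSM fields.

Small higher-order corrections do not obstruct the construction. If $\det m\ne0$, then $f$ and $f'$ are linearly independent, and the differential of the map $(\theta,f,f')\mapsto m$ is onto. Such corrections can then be absorbed by small shifts of the couplings.

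If $m_{ee}$ vanishes, or is so small that Eq. (12) would involve a large cancellation, protect $\mu$ or $\tau$ instead. The derivation is unchanged after relabeling, and Eq. (20) then contains $m_{\mu\mu}$ or $m_{\tau\tau}$. The only matrices not covered have all three diagonal entries zero, and these are excluded by the data [18].

With the measured oscillation parameters [1], Eq. (20) gives:

| Spectrum | Upper limit on $\lvert m_{ee}\rvert$ | $m_\chi$ | $\bar w$ at most | $\eta$ at least |
|---|---|---|---|---|
| Normal hierarchy | 4 meV | 3 GeV | 0.26 | 0.75 |
| Inverted hierarchy | 50 meV | 2 GeV | 2.1 | 0.09 |
| Any spectrum within the limit | 50 meV | 3 GeV | 3.15 | 0.03 |

These bounds hold for all values of the CP phases.

As an example, consider King's fit to the data [19],

$$
m=m_a\,(0,1,1)^T(0,1,1)+m_b'\,e^{2\pi i/3}\,(1,3,1)^T(1,3,1),
$$

with $m_a\simeq26.6$ meV and $m_b'\simeq2.7$ meV. For $m_\chi=3$ GeV it is obtained, up to phases, from

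$$
\theta=6.4\times10^{-8}\,(1,3,1),\qquad f=f'=1.7\times10^{-3}\,(0,1,1).
$$

Equation (20) gives $\eta\ge0.83$, although the trilinear couplings exceed the usual washout limit by four orders of magnitude.

## 6. Collider Phenomenology

The bino is the lightest MSSM superpartner. Its total squared mixing with the neutrinos is fixed by the mass matrix:

$$
|U|^2=\frac{\sum_i|m_{ei}|^2}{|m_{ee}|\,m_\chi}\ \ge\ \frac{m_\beta}{m_\chi},\qquad m_\beta^2=\sum_i|m_{ei}|^2.\tag{23}
$$

This is typically $10^{-11}$, well below present limits [10]. Its width into three neutrinos is $G_F^2m_\chi^5|U|^2/96\pi^3$ [20].

The data give $m_\beta\ge8.8$ meV for the normal ordering and $m_\beta\ge48$ meV for the inverted one. In every row of the table, this channel alone therefore limits the lifetime to about 0.02 s, and visible channels shorten it severalfold. This meets the nucleosynthesis criterion of 0.02 s for heavy neutral leptons [20], which is why I have not taken the bino lighter. Its decay may dilute $Y_B$ by a factor that I estimate to be of order unity. That factor is not included in $\eta$.

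At colliders, a bino of a few GeV escapes the detector, so superpartner cascades end in missing energy. Sneutrino exchange contributes to $B_s$ mixing with a coefficient $\sum_if_if_i'^*/\tilde m^2\sim2\times10^{-13}$ GeV$^{-2}$, which is roughly a one percent effect. Bino exchange in neutrinoless double beta decay is suppressed by $p^2/m_\chi^2$, where $p\sim0.2$ GeV, so that process measures $|m_{ee}|$ as usual.

The approximate conservation of $L_e$ makes $\mu\to e\gamma$, $\tau\to e\gamma$, and $\mu$–$e$ conversion unobservably small. Observing any of them would exclude the electron-protected version of the model.

## 7. Conclusion

Neutrino masses from $R$-parity violation with TeV-scale sfermions are compatible with high-scale leptogenesis, for either mass ordering and arbitrary CP phases. One lepton flavor is broken only by a soft term, and a light bino converts that small breaking into the corresponding row of the mass matrix. A squark loop supplies the other entries. The washout exponent is then proportional to $|m_{ee}|m_\chi$, and it is at most of order one for a bino of a few GeV.

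The construction requires nonuniversal gaugino masses and an approximate flavor symmetry of the slepton sector, and the bino cannot be the dark matter. It needs no fields beyond the MSSM to generate the neutrino masses.
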